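\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Averaging frozen semigroups]{Averaging frozen semigroups for SDEs
with drift and inhomogeneous singular L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation
$$
dX_t=b(X_t)\,dt+A(X_{t-})\,dZ_t
$$
in $\R^d$, where the coordinates of $Z$ are independent symmetric L\'evy
processes which may scale differently. Kulczycki, Kulyk and Ryznar proved that it
is weakly well posed, that its solution is Markov, and that the transition density
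is within $ct^{\eps_0}$, in $L^1$, of an explicit density. We give a short,
self-contained proof of this theorem, with a larger exponent which does not depend
on $d$.

The proof averages constant-coefficient semigroups against a partition of unity
which moves with the drift and shrinks as $t\to0$. The L\'evy measure in these
semigroups is not truncated, and no pointwise heat kernel bounds or parametrix
series are needed.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the SDE
\begin{equation}\label{sde}
dX_t=b(X_t)\,dt+A(X_{t-})\,dZ_t,\qquad X_0=x\in\R^d,
\end{equation}
where $A$ is H\"older continuous and $Z=(Z^1,\dots,Z^d)^T$ has independent
symmetric L\'evy coordinates. Let $\chi_t$ be the flow of $b$ and
$\kappa_t=\chi_{-t}$ its inverse. The main theorem of Kulczycki, Kulyk and Ryznar
\cite[Theorem 2.1]{KKR24} states that \eqref{sde} has a unique weak solution, that
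this solution is a Markov process with a transition density, and that for small
$t$ the law of $X_t$ is close in total variation to the law of
$\chi_t(x)+A(\chi_t(x))Z_t$.

Their proof, the only one we know of, has two stages. A change of variables first
turns \eqref{sde} into a driftless, time-inhomogeneous equation whose jump
coefficient is nonlinear in the noise. The main theorem of \cite{KKR22} is then
applied to that equation. Most of the work lies in \cite{KKR22}, which uses a
parametrix with coefficients frozen at the endpoint $y$. For singular noise the
usual kernel of this kind can have an infinite integral in $y$. The noise is
therefore truncated at time-dependent levels, following Knopova, Kulik and
Schilling \cite{KKS}. One then has to estimate the densities of the truncated
noise, integrate them with a matrix which depends on $y$, sum the parametrix
series, and identify the sum with the law of the solution.

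We avoid this by making the freezing point an independent variable $\xi$ and
averaging over it. Put
\begin{equation}\label{K}
K_tf(x)=\int_{\R^d}\varphi_t\big(x-\kappa_t(\xi)\big)\,
\E f\big(\xi+x-\kappa_t(\xi)+A(\xi)Z_t\big)\,d\xi ,
\end{equation}
where $\varphi_t$ is a mollifier whose radius is somewhat larger than the typical
size of $Z_t$. For each $\xi$ the expectation is bounded by $\|f\|_\infty$, however
heavy the tails of $Z$ are, so no problem of integrability in $y$ arises. Also,
$x$ does not occur inside $A$ or $\kappa_t$, so neither has to be differentiated
when the generator $Q$ of \eqref{sde} is applied. The product rule and a gradient
bound for $Z$ give
$$
\|(Q-\partial_t)K_tf\|_\infty\le c\,t^{\eps-1}\|f\|_\infty
$$
with some $\eps>0$. By It\^o's formula, the marginals of every weak solution then
satisfy a Volterra equation with an integrable kernel. Uniqueness, the Markov
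property, the density and its approximation all follow from this equation, and so
does the H\"older estimate of \cite[Theorem 2.4]{KKR24}. We use no result of
\cite{KKR22,KKR24,KKS}. Beyond textbook analysis and stochastic calculus we quote
only two general limit theorems, in the routine proof of weak existence.

Several ingredients are borrowed. Gluing constant-coefficient solutions by a
partition of unity is classical in PDE theory. Freezing coefficients along the
flow was used for stable noise by Knopova and Kulik \cite{KK} and by Kulik
\cite{Ku}. Proving uniqueness by inserting an approximate fundamental solution
into the martingale problem is the technique of Bass and Perkins \cite{BP}. A
Volterra equation with the same norms is used in \cite{KKS,KKR22}, and the radius
of $\varphi_t$ is the counterpart of the truncation level in those papers. The
gradient bound is of a known type, see \cite{SSW,GS}, and we include its proof.
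Our contribution is the choice \eqref{K} and its error estimate.

Among earlier works on cylindrical noise, Bass and Chen \cite{BC} proved weak
uniqueness for equal stable coordinates, continuous $A$ and $b=0$. Regularity of
the semigroup was studied in \cite{KRS,KR,CHZ}, and existence of densities, by
one-step approximation, in \cite{DF,FJR}. A recent use of time-dependent
truncation is \cite{Kn}.

Section \ref{s2} gives the assumptions and the statements. The proofs are in
Section \ref{s3}; their core is Lemma \ref{key}, proved in Section \ref{s35}.
Section \ref{s4} contains two examples.

\section{Main results}\label{s2}

\subsection{Notation and assumptions}
We write $e_1,\dots,e_d$ for the standard basis, $\partial_w=w\cdot\nabla$, and
$|M|$ for the operator norm of a matrix. For a finite signed measure $m$ we put
$m(f)=\int f\,dm$. Its total variation is
$\|m\|=\sup\{|m(f)|:f\in C_b(\R^d),\ \|f\|_\infty\le1\}$.

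The assumptions, their labels and the numbering of the constants are those of
\cite{KKR24}. The process $Z^i$ has characteristic exponent
$u\mapsto\int(1-\cos uz)\,\nu_i(dz)$, where $\nu_i$ is an infinite symmetric
L\'evy measure. We require the functions
$$
h_i(r)=\int_\R\Big(1\wedge\frac{z^2}{r^2}\Big)\nu_i(dz),\qquad r>0,
$$
to satisfy, with $0<\alpha\le\beta\le2$ and $0<C_1\le1\le C_2$,
\begin{equation}\label{wsc}
C_1\lambda^{-\alpha}h_i(r)\le h_i(\lambda r)\le C_2\lambda^{-\beta}h_i(r),
\qquad r,\lambda\in(0,1].
\end{equation}
There are two cases.

\medskip\noindent\textbf{(A)} The measures $\nu_1,\dots,\nu_d$ coincide.

\medskip\noindent\textbf{(B)} At least two of them differ.

\medskip
The conditions on the coefficients involve exponents $\eta_1\in(0,1]$ and
$\eta_2>\max(0,\beta-1)$. We put $\eta=\eta_1\wedge\eta_2$.

\medskip\noindent\textbf{(C)} The drift $b$ is differentiable, and for all
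$x,y\in\R^d$
\begin{gather*}
|A(x)|\le C_3,\qquad|\det A(x)|\ge C_4>0,\qquad
|A(x)-A(y)|\le C_5|x-y|^{\eta_1},\\
|Db(x)|\le C_6,\qquad|Db(x)-Db(y)|\le C_7|x-y|^{\eta_2}.
\end{gather*}

The flow is defined by $\partial_t\chi_t(x)=b(\chi_t(x))$, $\chi_0(x)=x$, and
$\kappa_t=\chi_{-t}$.

\medskip\noindent\textbf{(D')} The matrices
$A_t(x)=(D\kappa_t)(\chi_t(x))A(\chi_t(x))$ satisfy
$$
|A_t(x)-A_s(x)|\le C_9e^{C_9(|t|\vee|s|)}|t-s|^\eta,
\qquad s,t\in\R,\ x\in\R^d.
$$

\noindent\textbf{(E)} $\beta/\alpha<1+\eta$ and $1/\alpha-1/\beta<\eta$.

\medskip
Condition \textbf{(E)} is imposed only in case \textbf{(B)}. Let $\sigma=0$ in case
\textbf{(A)} and $\sigma=1/\alpha-1/\beta$ in case \textbf{(B)}, and set
\begin{equation}\label{eps}
\delta=\min(\eta,\eta/\beta)-\sigma,\qquad\eps=\alpha\delta/4 .
\end{equation}
In case \textbf{(B)}, condition \textbf{(E)} says exactly that $\delta>0$. So in
both cases $0<\delta\le1/\beta$ and $0<\eps\le1/4$.

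A weak solution of \eqref{sde} is an adapted c\`adl\`ag process which satisfies
\eqref{sde} on some filtered probability space carrying an $(\F_t)$-L\'evy process
with the law of $Z$. The letter $c$ stands for positive constants which may vary
from line to line. They depend only on
\begin{equation}\label{data}
d,\ \alpha,\ \beta,\ \eta_1,\ \eta_2,\ C_1,\dots,C_6,\ C_9,\
h_1(1),\dots,h_d(1).
\end{equation}

\subsection{Main statements}
Let $\wt G_t$ be the density of $Z_t$. The density of $\chi_t(x)+A(\chi_t(x))Z_t$ is
$$
\wt u_t(x,y)=\frac1{|\det A(\chi_t(x))|}\,
\wt G_t\big(A(\chi_t(x))^{-1}(y-\chi_t(x))\big).
$$

\begin{theorem}\label{main}
Suppose that \textbf{(C)} and \textbf{(D')} hold, together with either
\textbf{(A)}, or \textbf{(B)} and \textbf{(E)}. Then for every $x\in\R^d$ equation
\eqref{sde} has a weak solution, unique in law. It is a Markov process with a
transition density $u_t(x,y)$, and $\wt q_t=u_t-\wt u_t$ satisfies
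\begin{equation}\label{residual}
\int_{\R^d}|\wt q_t(x,y)|\,dy\le c\,(t\wedge1)^\eps,\qquad t>0,\ x\in\R^d.
\end{equation}
\end{theorem}

\begin{remark}\label{compare}
The exponent $\eps_0$ of \cite[Remark 2.5]{KKR24} is a minimum of four positive
numbers. In both cases the smaller of the first two equals
$\alpha\delta/(2(d+3))$. Hence $\eps\ge\frac{d+3}2\eps_0$ and
$(t\wedge1)^\eps\le t^{\eps_0}$. Thus Theorem \ref{main} contains
\cite[Theorem 2.1]{KKR24}, including the dependence of the constant.
\end{remark}

Write $U_t$ and $\wt U_t$ for the Markov kernels with densities $u_t$ and
$\wt u_t$, and for the corresponding operators. The proof also gives the following
form of \cite[Theorem 2.4]{KKR24}, in which the power of $t$ is slightly improved.

\begin{theorem}\label{holder}
Under the assumptions of Theorem \ref{main}, let $0<\gamma<\alpha$ and
$\gamma\le1$. Then for bounded Borel $f$, $t>0$ and $x,x'\in\R^d$,
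$$
|U_tf(x)-U_tf(x')|\le
c_\gamma|x-x'|^\gamma(t\wedge1)^{-\gamma/\alpha}\|f\|_\infty ,
$$
where $c_\gamma$ depends only on $\gamma$ and \eqref{data}.
\end{theorem}

A separate result, \cite[Theorem 2.3]{KKR24}, bounds $\wt q_t$ pointwise under an
additional hypothesis on the jump maps. We do not reprove it.

\section{Proofs}\label{s3}

Up to the end of Section \ref{s35} we assume $0<t\le T$, where $T\in(0,1]$ is small
and depends only on \eqref{data}.

\subsection{Scales}
Each $h_i$ is a continuous decreasing bijection of $(0,\infty)$. Put
$$
r_i=r_i(t)=h_i^{-1}(1/t),\qquad r_-=\min_ir_i,\qquad r_+=\max_ir_i .
$$
We take $T\le\min_i1/h_i(1)$, so that $r_i\le1$. Applying \eqref{wsc} with
$(r,\lambda)=(1,r_i(t))$ and with $(r,\lambda)=(r_i(t),r_i(t/2)/r_i(t))$, we get
\begin{equation}\label{ri}
c^{-1}t^{1/\alpha}\le r_i(t)\le ct^{1/\beta},\qquad r_i(t)\le c\,r_i(t/2).
\end{equation}
In particular $r_+/r_-\le ct^{-\sigma}$ in both cases. This is the only place where
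the cases are distinguished.

The radius of the mollifier will be comparable to $r_+/\omega$, where
$\omega=t^{\delta/2}\le t^\eps$. To have a $C^1$ function of $t$, we define it by
$$
R=R(t)=\frac1{t\omega}\int_0^tr_+(s)\,ds .
$$

\begin{lemma}\label{scales}
If $T$ is small enough, then
\begin{gather}
c^{-1}r_+/\omega\le R\le r_+/\omega,\qquad|R'|\le cR/t,\label{R}\\
(R^\eta+t^\eta)\,r_+/r_-\le c\,\omega,\qquad
tR/r_-\le c\,t^\eps,\label{balance}\\
\int_\R\Big(1\wedge\frac{\omega z^2}{r_i^2}\Big)\nu_i(dz)\le c\,t^{\eps-1}.
\label{gain}
\end{gather}
\end{lemma}

\begin{proof}
Since $r_+$ increases, \eqref{R} follows from \eqref{ri} and the identity
$R'=r_+/(t\omega)-(1+\delta/2)R/t$. Next, $\delta+\sigma=\min(\eta,\eta/\beta)\le1$.
So $R^\eta+t^\eta\le c\,t^{\delta+\sigma}/\omega$ and
$tR\le t^{\delta+\sigma}r_+/\omega$. Both left-hand sides in \eqref{balance} are
therefore at most $ct^\delta/\omega=c\omega$.

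Finally, $r_i/\sqrt\omega\le ct^{1/\beta-\delta/4}\le1$ for small $T$. By
\eqref{wsc} with $\lambda=\sqrt\omega$, the integral in \eqref{gain} equals
$h_i(r_i/\sqrt\omega)\le C_1^{-1}\omega^{\alpha/2}h_i(r_i)=C_1^{-1}t^{\eps-1}$.
\end{proof}

\subsection{Main idea of the proof}
For a matrix $M$, the semigroup and the generator of $MZ$ are
$$
P^M_tf(x)=\E f(x+MZ_t),\qquad
L^Mv=\frac12\sum_{i=1}^d\int_\R\Delta_{zMe_i}v\;\nu_i(dz),
$$
where $\Delta_wv(x)=v(x+w)+v(x-w)-2v(x)$. In this notation
$\wt U_tf(x)=(P_t^{A(\chi_t(x))}f)(\chi_t(x))$, and the operator associated with
\eqref{sde} is
$$
Qv(x)=b(x)\cdot\nabla v(x)+(L^{A(x)}v)(x).
$$
Fix a smooth probability density $\varphi$ supported in the unit ball, and let
$\varphi_t(w)=R(t)^{-d}\varphi(w/R(t))$. Define $K_t$ by \eqref{K}, and denote its
error by
$$
\Phi_tf=(Q-\partial_t)K_tf .
$$

\begin{lemma}\label{key}
Let $f\in C_b(\R^d)$ and $\|f\|_\infty\le1$. On $(0,T]\times\R^d$ the function
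$K_tf(x)$ is of class $C^{1,2}$ and $\Phi_tf(x)$ is continuous. Moreover,
\begin{align}
\|K_tf-\wt U_tf\|_\infty&\le c\,t^\eps,\label{K1}\\
\|\nabla K_tf\|_\infty&\le c\,t^{-1/\alpha},\label{K2}\\
\|\Phi_tf\|_\infty&\le c\,t^{\eps-1}.\label{K3}
\end{align}
\end{lemma}

We prove this in Section \ref{s35}. The next two lemmas show how it controls an
arbitrary weak solution.

\begin{lemma}\label{ito}
Let $X$ be a weak solution, $a\ge0$ and $B\in\F_a$. The measures
$m_s=\Pp(B\cap\{X_{a+s}\in\cdot\})$ satisfy
\begin{equation}\label{volterra}
m_t(f)=m_0(K_tf)+\int_0^tm_s(\Phi_{t-s}f)\,ds,\qquad f\in C_b(\R^d).
\end{equation}
\end{lemma}

\begin{proof}
By It\^o's formula,
$$
K_{t-s}f(X_{a+s})-\int_0^s\Phi_{t-u}f(X_{a+u})\,du,\qquad0\le s<t,
$$
is a local martingale. It is bounded by \eqref{K1} and \eqref{K3}, so it is a
martingale. As $\tau\downarrow0$ we have $\wt U_\tau f\to f$ locally uniformly, and
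hence $K_\tau f\to f$ locally uniformly. Almost surely $Z$, and therefore $X$, does
not jump at time $a+t$. Thus $K_{t-s}f(X_{a+s})\to f(X_{a+t})$ a.s.\ as
$s\uparrow t$. Take expectations on $B$ and pass to the limit.
\end{proof}

\begin{lemma}\label{stab}
For $\rho\in(0,1)$ there is $T_\rho\in(0,T]$, depending only on $\rho$ and
\eqref{data}, with the following property. Let $(m_t)_{0\le t\le T_\rho}$ be signed
measures with $\sup_t\|m_t\|<\infty$. Suppose that for $0<t\le T_\rho$ they satisfy
\eqref{volterra} and $|m_0(K_tf)|\le\Lambda t^{-\rho}\|f\|_\infty$ for all
$f\in C_b(\R^d)$. Then $\|m_t\|\le2\Lambda t^{-\rho}$ for these $t$.
\end{lemma}

\begin{proof}
The number $S=\sup_{0<t\le T_\rho}t^\rho\|m_t\|$ is finite. By \eqref{volterra} and
\eqref{K3},
$$
S\le\Lambda+cS\,T_\rho^\eps\int_0^1s^{-\rho}(1-s)^{\eps-1}\,ds .
$$
Choose $T_\rho$ so that the coefficient of $S$ on the right is at most $1/2$.
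\end{proof}

\subsection{Properties of the flow}
Given $t$ and $x$, call a point $\xi$ \emph{near} if
$|x-\kappa_t(\xi)|\le(1+C_3)R$.

\begin{lemma}\label{flow}
For $F\in L^1(\R^d)$,
\begin{equation}\label{jac}
\Big|\int F(x-\kappa_t(\xi))\,d\xi-\int F(w)\,dw\Big|\le ct\|F\|_1 .
\end{equation}
In particular $\int|F(x-\kappa_t(\xi))|\,d\xi\le c\|F\|_1$. If $\xi$ is near, then
\begin{gather}
|\xi+x-\kappa_t(\xi)-\chi_t(x)|\le ctR,\label{shift}\\
|A(\xi)-A(\chi_t(x))|+|A(\xi)-A(x)|\le c_0(R^\eta+t^\eta),\label{close}
\end{gather}
where $c_0$ depends only on \eqref{data}.
\end{lemma}

\begin{proof}
Gronwall's inequality for $\partial_sD\chi_s=Db(\chi_s)D\chi_s$ gives
$|D\chi_s-I|\le c|s|$ for $|s|\le1$. So the substitution $\xi=\chi_t(x-w)$ has
Jacobian $1+O(t)$, which proves \eqref{jac}. Also $\chi_t-\mathrm{id}$ has
Lipschitz constant at most $ct$. Comparing its values at $x$ and $\kappa_t(\xi)$
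gives \eqref{shift}, and then $|\xi-\chi_t(x)|\le cR$.

Being bounded and $\eta_1$-H\"older, $A$ is $\eta$-H\"older, so
$|A(\xi)-A(\chi_t(x))|\le cR^\eta$. By \textbf{(D')},
\begin{equation}\label{along}
|A(\chi_t(x))-A(x)|\le
C_3|I-(D\kappa_t)(\chi_t(x))|+|A_t(x)-A_0(x)|\le ct^\eta .
\end{equation}
These two bounds give \eqref{close}.
\end{proof}

\subsection{Properties of the frozen semigroups}
We need just one fact about the law of the noise.

\begin{lemma}\label{grad}
The variable $Z^i_t$ has a $C^1$ density $g$ with $\|g'\|_1\le c/r_i(t)$.
\end{lemma}

\begin{proof}
We drop the index $i$. Let $k(s)=s^{-2}\int_{|z|\le s}z^2\,\nu(dz)\le h(s)$ and
$\lambda=(C_1/2)^{1/\alpha}$. For $s\le1$, \eqref{wsc} gives
$2h(s)\le h(\lambda s)\le\lambda^{-2}k(s)+h(s)$. Hence $k(s)\ge\lambda^2h(s)$.

Let $r=r(t)$. In law $Z_t=rY+Y'$, where $Y,Y'$ are independent and $Y$ has
characteristic function $e^{-\Psi}$ with
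$$
\Psi(u)=t\int_{|z|\le r}\big(1-\cos(uz/r)\big)\,\nu(dz).
$$
We have $|\Psi'(u)|\le|u|\,tk(r)\le|u|$. Since $1-\cos s\ge s^2/3$ on $[-1,1]$,
$$
\Psi(u)\ge\tfrac13tk(r/|u|)\ge\tfrac13\lambda^2th(r/|u|)
\ge\tfrac13\lambda^2C_1|u|^\alpha,\qquad|u|\ge1 .
$$
So $Y$ has a density $p\in C_b^\infty(\R)$, and both $ue^{-\Psi(u)}$ and its
derivative have $L^2$ norm at most $c$. Plancherel's theorem gives
$\int(1+y^2)p'(y)^2\,dy\le c$, and the Cauchy--Schwarz inequality gives
$\|p'\|_1\le c$. It remains to rescale by $r$ and convolve with the law of $Y'$.
\end{proof}

Let $M$ be a value of $A$, so that $|M^{-1}|\le c$. Moving $x$ along $Me_i$ in
$\E f(x+MZ_t)$ amounts to shifting $Z_t^i$. Therefore
\begin{equation}\label{dir}
\|\partial_{Me_i}P_t^Mf\|_\infty\le c\|f\|_\infty/r_i(t),\qquad f\in C_b(\R^d).
\end{equation}
Derivatives commute with $P^M_t$, so by the semigroup property
$P_t^Mf\in C_b^\infty(\R^d)$. It follows that $P_t^Mf(x)$ is of class $C^{1,2}$ for
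$t>0$, with $\partial_tP_t^Mf=L^MP_t^Mf$.

\begin{lemma}\label{frozen}
Let $M,N$ be values of $A$ with $|M-N|\le c_0(R^\eta+t^\eta)$. Let
$f\in C_b(\R^d)$, $\|f\|_\infty\le1$, and $v=P_s^Mf$ with $t/2\le s\le t$. Then,
with all scales taken at time $t$,
\begin{gather}
\|\nabla v\|_\infty\le c/r_-,\qquad
\|\partial_{Ne_i}v\|_\infty\le c/r_i,\label{F1}\\
\|(L^N-L^M)v\|_\infty\le c\,t^{\eps-1},\label{F2}\\
\|P_t^Nf-P_t^Mf\|_\infty\le c\,t^\eps.\label{F3}
\end{gather}
\end{lemma}

\begin{proof}
Use the norm $|w|_*=\sum_j|(M^{-1}w)_j|/r_j\le c|w|/r_-$. From \eqref{dir},
\eqref{ri} and $P_s^M=P^M_{s/2}P^M_{s/2}$ we get
$$
\|\partial_wv\|_\infty\le c|w|_*,\qquad
\|\partial_w\partial_{w'}v\|_\infty\le c|w|_*|w'|_* .
$$
We have $|Me_i|_*=1/r_i$ and, by \eqref{balance}, $|(N-M)e_i|_*\le c\omega/r_i$.
This proves \eqref{F1}.

Take $w=zMe_i$, $w'=zNe_i$ and $w_\theta=w+\theta(w'-w)$. Then
$$
\Delta_{w'}v(x)-\Delta_wv(x)=\int_0^1\!\int_{-1}^1
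\partial_{w_\theta}\partial_{w'-w}v(x+\tau w_\theta)\,d\tau\,d\theta .
$$
In absolute value the left side is at most $4$, and the right side is at most
$c\omega z^2/r_i^2$. So \eqref{F2} follows from \eqref{gain}.

The convolution semigroups $P^M$ and $P^N$ commute. Differentiating
$P_s^NP^M_{t-s}f$ in $s$ gives
$$
P_t^Nf-P_t^Mf=\int_0^t(L^N-L^M)P_s^NP_{t-s}^Mf\,ds .
$$
One of $s$ and $t-s$ is at least $t/2$. Hence \eqref{F2}, with $M$ and $N$
interchanged if necessary, bounds the integrand by $ct^{\eps-1}$. This proves
\eqref{F3}.
\end{proof}

\subsection{The error estimate}\label{s35}

\begin{proof}[Proof of Lemma \ref{key}]
Write $K_tf(x)=\int\zeta_\xi v_\xi\,d\xi$, where
$$
\zeta_\xi(t,x)=\varphi_t(x-\kappa_t(\xi)),\qquad
v_\xi(t,x)=(P_t^{A(\xi)}f)(\xi+x-\kappa_t(\xi)).
$$
Since $|v_\xi|\le1$, \eqref{jac} gives $|K_tf|\le c$. When $(t,x)$ stays in a
compact subset of $(0,T]\times\R^d$, only a bounded set of $\xi$ contributes, and
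the $C^{1,2}$ norms of $\zeta_\xi$ and $v_\xi$ are bounded uniformly in these
$\xi$. Hence $K_tf(x)$ is $C^{1,2}$, $\Phi_tf(x)$ is continuous, and
$Q-\partial_t$ may be applied under the integral.

Fix $t$ and $x$. By \eqref{close}, for near $\xi$ Lemma \ref{frozen} applies with
$M=A(\xi)$ and with $N=A(x)$ or $N=A(\chi_t(x))$. For such $\xi$, estimates
\eqref{shift}, \eqref{F1}, \eqref{F3} and \eqref{balance} give
$$
|v_\xi(t,x)-\wt U_tf(x)|\le ctR/r_-+ct^\eps\le ct^\eps .
$$
Together with \eqref{jac}, this shows that every $F\in L^1$ supported in
$\{|w|\le R\}$ satisfies
\begin{equation}\label{average}
\Big|\int F(x-\kappa_t(\xi))\,v_\xi(t,x)\,d\xi-\wt U_tf(x)\int F(w)\,dw\Big|
\le ct^\eps\|F\|_1 .
\end{equation}
The choice $F=\varphi_t$ proves \eqref{K1}. Next, $\|\nabla\varphi_t\|_1\le c/R$,
so \eqref{jac} and \eqref{F1} give
\begin{equation}\label{gradK}
\int|\nabla(\zeta_\xi v_\xi)|\,d\xi\le c/R+c/r_-\le c/r_- .
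\end{equation}
By \eqref{ri} this proves \eqref{K2}.

It remains to prove \eqref{K3}. Since $\partial_t\kappa_t(\xi)=-b(\kappa_t(\xi))$,
$$
\partial_t\zeta_\xi=b(\kappa_t(\xi))\cdot\nabla\zeta_\xi
+(\partial_t\varphi_t)(x-\kappa_t(\xi)),\qquad
\partial_tv_\xi=b(\kappa_t(\xi))\cdot\nabla v_\xi+L^{A(\xi)}v_\xi .
$$
Put $a_i=A(x)e_i$ and suppress the argument $t$. By the product rule,
$(Q-\partial_t)(\zeta_\xi v_\xi)$ at the point $x$ is the sum of
\begin{align*}
I_1&=\big(b(x)-b(\kappa_t(\xi))\big)\cdot\nabla(\zeta_\xi v_\xi),\\
I_2&=\zeta_\xi\,(L^{A(x)}-L^{A(\xi)})v_\xi,\\
I_3&=v_\xi\,L^{A(x)}\zeta_\xi,\\
I_4&=\sum_i\int_\R\big(\zeta_\xi(x+za_i)-\zeta_\xi(x)\big)
\big(v_\xi(x+za_i)-v_\xi(x)\big)\,\nu_i(dz),\\
I_5&=-(\partial_t\varphi_t)(x-\kappa_t(\xi))\,v_\xi .
\end{align*}
We show that $|\int I_j\,d\xi|\le ct^{\eps-1}$ for each $j$. Integrals in $\xi$ are
bounded by $L^1$ norms through \eqref{jac}.

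\emph{The term $I_1$.} It vanishes unless $|x-\kappa_t(\xi)|\le R$, and then
$|b(x)-b(\kappa_t(\xi))|\le C_6R$. By \eqref{gradK} and \eqref{balance},
$\int|I_1|\,d\xi\le cR/r_-\le ct^{\eps-1}$.

\emph{The term $I_2$.} Only near $\xi$ contribute, so the bound follows from
\eqref{F2} and $\int\zeta_\xi\,d\xi\le c$.

\emph{The term $I_3$.} By Taylor's formula and \eqref{R},
$$
\|\Delta_{za_i}\varphi_t\|_1\le c\big(1\wedge z^2/R^2\big)
\le c\big(1\wedge\omega z^2/r_i^2\big).
$$
Now use $|v_\xi|\le1$ and \eqref{gain}.

\emph{The term $I_4$.} By \eqref{gain} it suffices to show that
\begin{equation}\label{cross}
\int|\zeta_\xi(x+za_i)-\zeta_\xi(x)|\,|v_\xi(x+za_i)-v_\xi(x)|\,d\xi
\le c\big(1\wedge\omega z^2/r_i^2\big).
\end{equation}
The left side is always at most $c$. This settles the case $|z|>R$, where
$\omega z^2/r_i^2\ge c^{-1}$ by \eqref{R}. If $|z|\le R$, only near $\xi$
contribute. For them the second factor is at most $c|z|/r_i$, by \eqref{F1} with
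$N=A(x)$. The first factor has integral at most $c|z|/R\le c\omega|z|/r_i$. This
proves \eqref{cross}.

\emph{The term $I_5$.} The function $\partial_t\varphi_t$ is supported in
$\{|w|\le R\}$, and $\|\partial_t\varphi_t\|_1\le c|R'|/R\le c/t$. Its integral is
zero, because $\int\varphi_t=1$ for all $t$. So the bound is \eqref{average} with
$F=\partial_t\varphi_t$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Existence.} This is the usual compactness argument. Mollifying $A$ gives
Lipschitz functions $A^n\to A$ uniformly, with $|A^n|\le C_3$. Let $X^n$ be the
strong solution of \eqref{sde} with $A^n$ in place of $A$, driven by one process
$Z$. In $\int A^n(X^n_{s-})\,dZ_s$, the jumps of $Z$ of size at most $1$ give a
martingale whose predictable quadratic variation grows at rate at most $c$. The
other jumps contribute at most $C_3\sum|\Delta Z_s|1_{\{|\Delta Z_s|>1\}}$ on any
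time interval. By Doob's and Gronwall's inequalities, $\sup_{s\le\tau}|X^n_s|$ is
bounded in probability for each $\tau$. By the same bounds, the increments of
$(X^n,Z)$ over $[\tau_n,\tau_n+\theta_n]$ tend to $0$ in probability for uniformly
bounded stopping times $\tau_n$ and numbers $\theta_n\downarrow0$. These are the
conditions of Aldous' tightness criterion \cite{Al}. So a subsequence of $(X^n,Z)$
converges in law, in the Skorokhod space, to a pair $(X,Z)$. Independence of the
increments of $Z$ from the past of the pair is preserved in the limit.

We use the following case of \cite[Theorem 2.2]{KP}. If $Y$ is a fixed
$(\F_t)$-L\'evy process, $H^n$ are adapted and c\`adl\`ag, and $(H^n,Y)\to(H,Y)$ in
law in the Skorokhod space, then $(H^n,Y,\int H^n_-\,dY)\to(H,Y,\int H_-\,dY)$ in
law. Apply it to $Y_s=(s,Z_s)$ and $H^n=(X^n,b(X^n),A^n(X^n))$. It shows that
$(X,Z)$ solves \eqref{sde}.

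\emph{Uniqueness and the Markov property.} For each $x$ choose a weak solution
starting from $x$, and let $U_t(x,\cdot)$ be its law at time $t$. Let
$0<\gamma<\alpha$ and $\gamma\le1$. By Lemma \ref{ito}, the measures
$m_t=U_t(x,\cdot)-U_t(x',\cdot)$ satisfy \eqref{volterra}. For $\|f\|_\infty\le1$,
\eqref{K1} and \eqref{K2} give
$$
|m_0(K_tf)|=|K_tf(x)-K_tf(x')|\le c\big(1\wedge|x-x'|t^{-1/\alpha}\big)
\le c|x-x'|^\gamma t^{-\gamma/\alpha}.
$$
Lemma \ref{stab} yields
\begin{equation}\label{tv}
\|U_t(x,\cdot)-U_t(x',\cdot)\|\le c|x-x'|^\gamma t^{-\gamma/\alpha},
\qquad0<t\le T_{\gamma/\alpha}.
\end{equation}
Take $\gamma=\alpha/2$. For $t\le T_{1/2}$ the measure $U_t(x,\cdot)$ is continuous
in $x$ and weakly right-continuous in $t$, so it is jointly measurable.

Now let $X$ be any weak solution, $a\ge0$ and $B\in\F_a$. By Lemma \ref{ito} and
Fubini's theorem, the measures
$$
m_t=\Pp(B\cap\{X_{a+t}\in\cdot\})-\E\big[1_BU_t(X_a,\cdot)\big],
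\qquad0\le t\le T_{1/2},
$$
satisfy \eqref{volterra}, and $m_0=0$. Lemma \ref{stab} with $\Lambda=0$ gives
$m_t=0$. In other words,
$$
\Pp(X_{a+t}\in\cdot\mid\F_a)=U_t(X_a,\cdot),\qquad a\ge0,\ 0\le t\le T_{1/2}.
$$
Iterating this identity determines all finite-dimensional distributions of $X$
from $X_0$, which proves uniqueness in law. It also extends the identity to all
$t$, with $U_{s+t}=U_sU_t$.

\emph{The density.} For $t\le T$ and $f\in C_b(\R^d)$ with $\|f\|_\infty\le1$,
Lemma \ref{ito}, \eqref{K1} and \eqref{K3} give
$$
|U_tf(x)-\wt U_tf(x)|\le ct^\eps+c\int_0^t(t-s)^{\eps-1}\,ds\le ct^\eps .
$$
For $t>T$ the left side is at most $2$. Hence
\begin{equation}\label{final}
\|U_t(x,\cdot)-\wt U_t(x,\cdot)\|\le c(t\wedge1)^\eps,\qquad t>0,\ x\in\R^d.
\end{equation}
Let $\Gamma$ be a Borel set of Lebesgue measure zero. Then $\wt U_s(z,\Gamma)=0$
for all $z$, so for $0<s<t$
$$
U_t(x,\Gamma)=\int U_{t-s}(x,dz)\,U_s(z,\Gamma)\le cs^\eps .
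$$
Letting $s\downarrow0$ shows that $U_t(x,\cdot)$ is absolutely continuous. A
jointly measurable density $u_t(x,y)$ is the lower limit of $2^{nd}U_t(x,D_n(y))$,
set to zero where this is infinite; here $D_n(y)$ is the dyadic cube of side
$2^{-n}$ containing $y$. Now \eqref{final} is \eqref{residual}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{holder}]
For $t\le\tau=T_{\gamma/\alpha}$ this is \eqref{tv}. For $t>\tau$, apply \eqref{tv}
at time $\tau$ to the function $U_{t-\tau}f$.
\end{proof}

\section{Examples}\label{s4}

\begin{example}
If all $Z^i$ are standard symmetric $\alpha$-stable processes, then $\beta=\alpha$
and $\eps=\eta(\alpha\wedge1)/4$. If $Z^i$ is symmetric $\alpha_i$-stable, take
$\alpha=\min_i\alpha_i$ and $\beta=\max_i\alpha_i$. For instance, $\alpha=1$,
$\beta=3/2$ and $\eta=1$ give $\eps=1/12$ in every dimension, while
$\eps_0\le1/(6(d+3))$.
\end{example}

\begin{example}
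The constant $C_7$ was never used, and $Db$ appeared only in the proof of Lemma
\ref{flow}. Suppose that $A$ is as in \textbf{(C)} and that $b$ is merely bounded
and Lipschitz. Then $\chi_t-\mathrm{id}$ still has Lipschitz constant $O(|t|)$ for
$|t|\le1$, and \eqref{jac} follows from the change of variables formula for
bi-Lipschitz maps. The bound $|A(\chi_t(x))-A(x)|\le ct^{\eta_1}$, which replaces
\eqref{along}, holds because $|\chi_t(x)-x|\le t\|b\|_\infty$. So Theorems
\ref{main} and \ref{holder} hold for such drifts, with $\eta=\eta_1$ in
\textbf{(E)} and \eqref{eps}, and with constants which depend on $\|b\|_\infty$
instead of $C_9$.
\end{example}

\end{document}
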